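\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\scr}{\mathrm{sc}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\SB}{\textsc{Shift-Bribery}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Combinatorial Approximation Scheme\\ for Shift-Bribery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In \SB{} we pay voters to rank a preferred candidate higher, and we
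  want this candidate to win at the least cost. Faliszewski,
  Manurangsi, and Sornat used two linear programs to show that the
  problem has a polynomial-time approximation scheme for all
  positional scoring rules. We give a short proof of their theorem
  that uses a greedy procedure and a knapsack table in place of the
  linear programs. It also lowers the exponent in the running time
  from $O(1/\varepsilon^2)$ to $O(1/\varepsilon)$.
\end{abstract}

\section{Introduction}

We give an elementary approximation scheme for \SB{} under positional
scoring rules. This problem, due to Elkind et al.~\cite{EFS09}, models
a campaign run on behalf of one candidate, $p$. Every voter has a price
list that says how much it costs to move $p$ up by each number of
positions in this voter's ranking. The task is to buy enough moves for
$p$ to win, while spending as little as possible.

Elkind et al.~\cite{EFS09} showed that the problem is NP-hard for the
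Borda rule and gave a $2$-approximation algorithm for this case. Elkind
and Faliszewski~\cite{EF10} achieved the same ratio for all scoring
rules, and Bredereck et al.~\cite{BCFNN16} studied the parameterized
complexity of the problem. Faliszewski, Manurangsi, and
Sornat~\cite{FMS19} then found a polynomial-time approximation scheme
(PTAS) that allows arbitrary prices and a separate scoring vector for
each voter. It runs in time $|I|^{O(1/\varepsilon^2)}$, where $|I|$ is
the number of candidates times the number of voters. More recent work
concerns related models, such as priced bribery with unrestricted
changes of votes~\cite{KHH19} and bribery of a continuum of
voters~\cite{KMVS26}. We know of no other proof that this PTAS exists.

The proof in~\cite[Section~4]{FMS19} solves a linear program, scales
and truncates its solution, bounds the number of candidates who still
threaten $p$, solves a second linear program for these candidates, and
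rounds a basic solution of the latter. For the Borda rule with unit
prices, the same paper has a much easier
argument~\cite[Section~3.2]{FMS19}. Only a few opponents can lose a
sizable fraction of the points that $p$ gains. A dynamic program takes
care of these few, and a small number of extra points for $p$ takes care
of the rest. The obstacle to using this argument in general is that the
extra points may be very expensive.

We remove this obstacle by buying the cheap points first and counting
gains and losses only from there. In this way we obtain the theorem of
Faliszewski et al.\ in full generality, with running time
$|I|^{O(1/\varepsilon)}$ (Theorem~\ref{thm:main}). For
$k = \lceil 1/\varepsilon \rceil$, the proof has three steps:
\begin{enumerate}
\item Suppose that some shifts, the \emph{base}, are already bought.
  Call a solution \emph{safe} if it extends the base and $p$'s final
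  lead is at least a $1/k$ fraction of what $p$ gains on top of the
  base. A knapsack table that follows $4k$ candidates finds a solution
  no more expensive than any safe one (Lemma~\ref{lem:dp}).
\item We build bases greedily, in the order of price per point. If we
  add them to an optimal solution, then the result becomes safe before
  its cost grows by more than a $1/k$ fraction plus the price of one
  shift (Lemma~\ref{lem:additive}).
\item We pay for this one shift by guessing the $k$ most expensive
  shifts of an optimal solution.
\end{enumerate}

The new part is the second step, together with the notion of safety
that links it to the first. The counting argument in the first step
comes from the unit-price scheme of~\cite{FMS19}, and the rounding there
is the usual one for knapsack problems~\cite{IK75}. The third step is the
one that ends the proof in~\cite{FMS19}, and is a form of partial
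enumeration~\cite{Sah75}. The idea of first buying points for $p$
regardless of who loses them, and then comparing this purchase with an
optimal solution vote by vote, appears in~\cite{EF10}. Our greedy
procedure and its Lagrangian invariant are classical tools for the
multiple-choice knapsack problem~\cite{Eve63,SZ79,Zem80}. We prove
everything that we use.

\section{Preliminaries}

\paragraph{Elections and Scoring Rules.}
An election $E$ has a set $C$ of $m \geq 2$ candidates and a set $V$ of
$n \geq 1$ voters, each of whom ranks all the candidates. A
\emph{positional scoring rule} $\mathcal{R}$ provides each voter $v$
with a vector of real numbers $w^v_1 \geq \cdots \geq w^v_m$, and $v$
gives $w^v_i$ points to the candidate in position $i$.\footnote{Scoring
  vectors are non-increasing by the standard definition (see,
  e.g.,~\cite{EF10}). The proof in~\cite{FMS19} relies on this as well.}
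Every candidate with the largest total score is a winner. As the
vectors may differ between voters, this covers weighted elections.

\paragraph{Shift-Bribery.}
An instance $I = (E,p,\psi)$ of $\mathcal{R}$-\SB{} specifies a
preferred candidate $p \in C$ and a price function $\psi_v$ for each
voter $v$. A \emph{shift} in vote $v$ is an integer $j$ between $0$ and
the number of candidates that $v$ ranks above $p$. It moves $p$ up by
$j$ positions, keeps the order of the other candidates, and has price
$\psi_v(j) \in [0,\infty]$. Each $\psi_v$ is non-decreasing and
$\psi_v(0)=0$. We denote the largest finite price by $\psi^{\max}(I)$.

A \emph{shift action} $\bs = (s_v)_{v\in V}$ picks one shift in every
vote and costs $\cost_I(\bs) = \sum_{v} \psi_v(s_v)$; we omit the
subscript when there is only one instance. The action is
\emph{successful} if it makes $p$ a winner, and $\opt(I)$ is the least
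cost of a successful action. The \emph{top action}, which puts $p$ first
in all votes, is always successful, although its cost may be infinite.
We compare actions coordinatewise and write $\bs \vee \bb$ for their
coordinatewise maximum.

\paragraph{Running Time.}
As in~\cite{FMS19}, we let $|I| = mn$. Our time bounds count arithmetic
operations and comparisons. If the prices and the scoring vectors are
rational numbers given in binary, then all the numbers that we compute
have polynomial length.

\section{Positional Scoring Rules}

Throughout this section, $\mathcal{R}$ is an arbitrary positional
scoring rule and all instances are instances of $\mathcal{R}$-\SB. The
three steps from the introduction follow a few definitions.

\subsection{Initial Observations}

Let $\scr_v(c,j)$ be the number of points that voter $v$ gives to
candidate $c$ after shift $j$, and let
$\scr(c,\bs) = \sum_v \scr_v(c,s_v)$. We abbreviate the points of $p$
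and define $p$'s lead as follows:
\[
  g_v(j) = \scr_v(p,j), \qquad g(\bs) = \scr(p,\bs), \qquad
  \lead(\bs) = g(\bs) - \max_{c \neq p} \scr(c,\bs).
\]
So $\bs$ is successful exactly if $\lead(\bs) \geq 0$. We need only one
property of scoring rules: as $j$ grows, $g_v(j)$ does not decrease,
$\scr_v(c,j)$ does not increase for any $c \neq p$, and
$\sum_{c \in C}\scr_v(c,j)$ stays the same. In particular,
\begin{equation}\label{eq:lead}
  \lead(\bt) \geq g(\bt) - g(\bs) \geq 0
  \qquad\text{whenever $\bs$ is successful and $\bt \geq \bs$.}
\end{equation}

\begin{definition}
  Let $k$ be a positive integer. A shift action $\bt$ is
  \emph{$k$-safe over} a shift action $\bb$ (the \emph{base}) if
  $\bt \geq \bb$ and $k \cdot \lead(\bt) \geq g(\bt) - g(\bb)$.
\end{definition}

\subsection{A Dynamic Program for Safe Actions}

A safe action leaves room for error. We use this room to ignore the
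candidates whose scores change little relative to the base, and to round
the changes of the few remaining ones.

\begin{lemma}\label{lem:dp}
  Given an instance $I$, a shift action $\bb$, and an integer
  $1 \leq k \leq n$, in time $|I|^{O(k)}$ we can find a successful
  shift action whose cost is at most that of every action that is
  $k$-safe over~$\bb$.
\end{lemma}

\begin{proof}
  For a shift $j \geq b_v$, an action $\bu \geq \bb$, and a candidate
  $c \in C$, let
  \[
    d_{v,c}(j) = \bigl|\scr_v(c,j) - \scr_v(c,b_v)\bigr|
    \qquad\text{and}\qquad
    d_c(\bu) = \sum_{v \in V} d_{v,c}(u_v).
  \]
  When we go from $\bb$ to $\bu$, candidate $p$ gains $d_p(\bu)$ points
  and each $c \neq p$ loses $d_c(\bu)$ points. Each vote gives out a
  fixed total, so
  \begin{equation}\label{eq:total}
    d_{v,p}(j) = \sum_{c \neq p} d_{v,c}(j).
  \end{equation}

  The algorithm stores $\bb$ and the top action. Then, for each positive
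  number $\gamma$ among the values $d_{v,p}(j)$ and each set
  $K \subseteq C$ of at most $4k$ candidates, it does the following:
  \begin{enumerate}
  \item Let $\eta = \gamma/(2kn)$. Call a shift $j \geq b_v$
    \emph{admissible} if its price is finite and
    $d_{v,p}(j) \leq \gamma$. Its \emph{label} is the vector
    $\ell_v(j) = (\lfloor d_{v,c}(j)/\eta \rfloor)_{c \in K}$. The label
    of an action $\bu$ made of admissible shifts is
    $\sum_v \ell_v(u_v)$.
  \item For each label that occurs, store a cheapest such action with
    this label.
  \end{enumerate}
  The output is the cheapest stored action that is successful.

  We first bound the running time. There are $|I|^{O(k)}$ pairs
  $(\gamma,K)$. By~\eqref{eq:total}, each entry of $\ell_v(j)$ is at
  most $2kn$, so the labels of actions lie in $\{0,\dots,2kn^2\}^K$, a
  set of size $|I|^{O(k)}$. Number the voters $1,\dots,n$ and let
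  $F_v(\bz)$ be the least cost of admissible shifts in the first $v$
  votes whose labels sum to $\bz$ (infinity if there are none). Then
  $F_0(\mathbf{0}) = 0$ and
  \[
    F_v(\bz) = \min_{j \text{ admissible}}
    \bigl(\psi_v(j) + F_{v-1}(\bz - \ell_v(j))\bigr).
  \]
  Filling this table and tracing back implements Step~2 in time
  $|I|^{O(k)}$.

  Now let $\bt$ be $k$-safe over $\bb$. We may assume that its cost is
  finite. Put $R = d_p(\bt) = g(\bt) - g(\bb)$, so that
  $\lead(\bt) \geq R/k$. If $R = 0$, then by~\eqref{eq:total} all scores
  under $\bb$ are the same as under $\bt$, so $\bb$ is successful and
  costs no more than $\bt$. If $R > 0$, consider
  \[
    \gamma = \max_{v \in V} d_{v,p}(t_v) \in (0,R]
    \qquad\text{and}\qquad
    K = \{c \in C : d_c(\bt) > R/(2k)\}.
  \]
  By~\eqref{eq:total} we have $\sum_{c \in C} d_c(\bt) = 2R$. Hence
  $|K| \leq 4k$ and the algorithm tries this pair. All shifts of $\bt$
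  are admissible for it, so the algorithm stores an action $\bu$ with
  the same label as $\bt$ and with $\cost(\bu) \leq \cost(\bt)$. We have
  \[
    d_c(\bu) \geq d_c(\bt) - R/(2k) \qquad\text{for every } c \in C.
  \]
  For $c \in K$ this holds because the labels agree and the $n$
  roundings lose at most $n\eta \leq R/(2k)$ in total. For $c \notin K$
  the right-hand side is not positive. So, compared with $\bt$, action
  $\bu$ gives $p$ at most $R/(2k)$ fewer points and gives each opponent
  at most $R/(2k)$ more. Thus $\lead(\bu) \geq \lead(\bt) - R/k \geq 0$,
  and $\bu$ is successful.
\end{proof}

\subsection{An Algorithm with Additive Error}

Next we look for a good base. Suppose that a greedy buyer has taken all
the points available at a rate below $\lambda$ per point. An optimal
action then gains at most $\opt(I)/\lambda$ points on top of this base.
On the other hand, if adding the base to the optimal action raises its
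cost by $\opt(I)/k$, then it gives $p$ a lead of at least
$\opt(I)/(k\lambda)$. Together, these two bounds say that the combined
action is $k$-safe.

\begin{lemma}\label{lem:additive}
  Given an instance $I$ and an integer $1 \leq k \leq n$, in time
  $|I|^{O(k)}$ we can find a successful shift action of cost at most
  $(1+1/k)\opt(I) + \psi^{\max}(I)$.
\end{lemma}

\begin{proof}
  The algorithm has two steps:
  \begin{enumerate}
  \item Start with $\bb = \mathbf{0}$. While there is a pair $(v,j)$
    with $\psi_v(j) < \infty$ and $g_v(j) > g_v(b_v)$, choose one that
    minimizes the rate
    \[
      \frac{\psi_v(j) - \psi_v(b_v)}{g_v(j) - g_v(b_v)}
    \]
    and set $b_v = j$. Let $\bb^0,\dots,\bb^L$ be the successive values
    of $\bb$.
  \item Apply Lemma~\ref{lem:dp} to each $\bb^i$ and output the cheapest
    result.
  \end{enumerate}
  Each iteration of Step~1 increases some $b_v$, so $L \leq mn$ and the
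  time bound follows. The output is always successful, so we may assume
  that $\opt(I)$ is finite.

  We claim that for each base $\bb = \bb^i$ there is a number
  $\lambda \geq 0$ such that every $b_v$ minimizes
  $\psi_v - \lambda g_v$, that is,
  \begin{equation}\label{eq:rate}
    \psi_v(j) - \psi_v(b_v) \geq \lambda\bigl(g_v(j) - g_v(b_v)\bigr)
    \qquad\text{for all voters $v$ and shifts $j$.}
  \end{equation}
  For $\bb^0$ we take $\lambda = 0$. Suppose that~\eqref{eq:rate} holds
  for $\bb$ and $\lambda$, and let $\lambda'$ be the rate of the next
  chosen pair. By~\eqref{eq:rate}, $\lambda' \geq \lambda$. The
  inequality remains true with $\lambda'$ in place of $\lambda$: if
  $g_v(j) > g_v(b_v)$ this is the greedy choice, and otherwise the
  right-hand side does not grow. For the chosen pair it becomes an
  equality, so the new shift also minimizes $\psi_v - \lambda' g_v$.
  This proves the claim.

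  Let $\bs$ be an optimal action and let $\bt^i = \bs \vee \bb^i$. The
  stopping rule gives $g(\bt^L) = g(\bb^L)$, so by~\eqref{eq:lead}
  action $\bt^L$ is $k$-safe over $\bb^L$. Take the smallest $i$ such
  that $\bt^i$ is $k$-safe over $\bb^i$. By Lemma~\ref{lem:dp}, it
  suffices to bound $\cost(\bt^i)$. If $i = 0$, then $\bt^i = \bs$ and
  we are done.

  Otherwise, let $\bb = \bb^{i-1}$ and $\bt = \bt^{i-1}$, and let
  $\lambda$ satisfy~\eqref{eq:rate} for $\bb$. Then
  \begin{align*}
    k\bigl(\cost(\bt) - \cost(\bs)\bigr)
    &\leq \lambda k \bigl(g(\bt) - g(\bs)\bigr)
    && \text{by~\eqref{eq:rate} with $j = s_v$, for all $v$ with $b_v > s_v$,}\\
    &\leq \lambda k \cdot \lead(\bt)
    && \text{by~\eqref{eq:lead},}\\
    &\leq \lambda \bigl(g(\bt) - g(\bb)\bigr)
    && \text{as $\bt$ is not $k$-safe over $\bb$,}\\
    &\leq \cost(\bt) - \cost(\bb)
    && \text{by~\eqref{eq:rate} with $j = t_v$, for all $v$,}\\
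    &\leq \cost(\bs)
    && \text{as $t_v \in \{s_v,b_v\}$ for all $v$.}
  \end{align*}
  So $\cost(\bt) \leq (1+1/k)\opt(I)$. Finally, $\bt^i$ differs from
  $\bt$ in at most one vote, and its shift there has finite price. Hence
  $\cost(\bt^i) \leq \cost(\bt) + \psi^{\max}(I)$.
\end{proof}

\subsection{The Final PTAS}

We remove the additive term as in~\cite{FMS19}, by guessing the most
expensive shifts of an optimal action. There the additive term is of
order $\psi^{\max}(I)/\varepsilon$, which calls for order
$1/\varepsilon^2$ guessed shifts. Ours is $\psi^{\max}(I)$, so
$\lceil 1/\varepsilon \rceil$ of them are enough.

\begin{theorem}\label{thm:main}
  Let $\mathcal{R}$ be a positional scoring rule, given by one scoring
  vector per voter. For each $\varepsilon \in (0,1]$ and each instance
  $I$ of $\mathcal{R}$-\SB, with arbitrary prices, a successful shift
  action of cost at most $(1+\varepsilon)\opt(I)$ can be found
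  deterministically in time $|I|^{O(1/\varepsilon)}$.
\end{theorem}

\begin{proof}
  Let $k = \lceil 1/\varepsilon \rceil$. If $n < k$, we try all the at
  most $m^k$ shift actions. Otherwise, for each set $S$ of $k$ voters
  and each choice of finitely priced shifts $(h_v)_{v \in S}$, we do the
  following:
  \begin{enumerate}
  \item Let $\beta = \min_{v \in S} \psi_v(h_v)$ and form an instance
    $I'$ by changing the prices in $I$. For $v \in S$, shifts up to $h_v$
    become free and longer ones get price $\infty$. For $v \notin S$,
    prices above $\beta$ become $\infty$.
  \item Apply Lemma~\ref{lem:additive} to $I'$ and $k$.
  \end{enumerate}
  We output the result that is cheapest in $I$. It is successful,
  because success does not depend on prices. There are at most $|I|^k$
  iterations, so the total time is $|I|^{O(k)}$.

  To bound the cost, we may assume that $\opt(I)$ is finite. Let $\bs$
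  be an optimal action. Consider the iteration where $S$ consists of $k$
  voters with the largest prices $\psi_v(s_v)$ and $h_v = s_v$ for
  $v \in S$. Put $P = \sum_{v \in S} \psi_v(s_v)$. We have
  $\psi^{\max}(I') \leq \beta \leq P/k$. No shift of $\bs$ outside $S$
  costs more than $\beta$, so
  $\opt(I') \leq \cost_{I'}(\bs) = \opt(I) - P$. Also, every action costs
  at most $P$ more in $I$ than in $I'$. Thus the action $\bu$ found in
  this iteration satisfies
  \[
    \cost_I(\bu) \leq P + \Bigl(1+\frac1k\Bigr)\bigl(\opt(I) - P\bigr)
    + \frac{P}{k}
    = \Bigl(1+\frac1k\Bigr)\opt(I) \leq (1+\varepsilon)\opt(I).
    \qedhere
  \]
\end{proof}

\section{Conclusions}

We have shown that the PTAS for \SB{} under positional scoring rules
needs no linear programming, and that it can run in time
$|I|^{O(1/\varepsilon)}$. Some dependence of the exponent on
$\varepsilon$ is to be expected: as noted in~\cite{FMS19}, the results of
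Bredereck et al.~\cite{BCFNN16} rule out running time
$f(\varepsilon)|I|^{O(1)}$ for general prices unless
$\mathrm{FPT} = \mathrm{W}[1]$.

Linear programming does retain one advantage. The additive-error
algorithm of~\cite{FMS19} runs in time polynomial in $|I|$ regardless of
$\varepsilon$, whereas that of Lemma~\ref{lem:additive} does not. It
would be interesting to achieve this combinatorially too.

\begin{thebibliography}{BCFNN16}

\bibitem[BCFNN16]{BCFNN16}
R.~Bredereck, J.~Chen, P.~Faliszewski, A.~Nichterlein, and
R.~Niedermeier.
Prices matter for the parameterized complexity of shift bribery.
\emph{Information and Computation}, 251:140--164, 2016.

\bibitem[EF10]{EF10}
E.~Elkind and P.~Faliszewski.
Approximation algorithms for campaign management.
In \emph{Proceedings of WINE}, 2010. arXiv:1004.0334.

\bibitem[EFS09]{EFS09}
E.~Elkind, P.~Faliszewski, and A.~Slinko.
Swap bribery.
In \emph{Proceedings of SAGT}, pages 299--310, 2009.

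\bibitem[Eve63]{Eve63}
H.~Everett III.
Generalized Lagrange multiplier method for solving problems of optimum
allocation of resources.
\emph{Operations Research}, 11(3):399--417, 1963.

\bibitem[FMS19]{FMS19}
P.~Faliszewski, P.~Manurangsi, and K.~Sornat.
Approximation and hardness of Shift-Bribery.
arXiv:1908.10562, 2019. Also in \emph{Proceedings of AAAI}, pages
1901--1908, 2019, and \emph{Artificial Intelligence}, 298:103520, 2021.
Our comparisons and section numbers refer to the arXiv version.

\bibitem[IK75]{IK75}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset
problems.
\emph{Journal of the ACM}, 22(4):463--468, 1975.

\bibitem[KHH19]{KHH19}
O.~Keller, A.~Hassidim, and N.~Hazon.
Approximating weighted and priced bribery in scoring rules.
\emph{Journal of Artificial Intelligence Research}, 66:1057--1098, 2019.

\bibitem[KMVS26]{KMVS26}
M.~Kouteck\'y, N.~Melissinos, T.~A. Vu, and L.~Sabater.
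Continuous computational social choice: A case study in bribery.
arXiv:2608.25444, 2026.

\bibitem[Sah75]{Sah75}
S.~Sahni.
Approximate algorithms for the 0/1 knapsack problem.
\emph{Journal of the ACM}, 22(1):115--124, 1975.

\bibitem[SZ79]{SZ79}
P.~Sinha and A.~A. Zoltners.
The multiple-choice knapsack problem.
\emph{Operations Research}, 27(3):503--515, 1979.

\bibitem[Zem80]{Zem80}
E.~Zemel.
The linear multiple choice knapsack problem.
\emph{Operations Research}, 28(6):1412--1423, 1980.

\end{thebibliography}

\end{document}
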